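\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets: A short proof of ratio asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(Q_n)$ be the multiple orthogonal polynomials of a Nikishin system of $p\geq 1$ measures on a star with $p+1$ rays. L\'opez-Garc\'ia and L\'opez Lagomasino proved that, if the generating measures have positive derivative almost everywhere, then the ratios $Q_{n+1}/Q_n$, and the analogous ratios formed with the zeros of the functions of the second kind, are limit periodic with period $p(p+1)$. We give a short proof of their theorem under the same hypotheses, by showing that the logarithms of the ratios form an approximate fixed point of a contraction. The proof needs neither the interlacing of zeros nor a separate treatment of the residue classes, and it quotes no asymptotic theorem on orthogonal polynomials.
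\smallskip

\textbf{Keywords:} Multiple orthogonal polynomial, Nikishin system, ratio asymptotics, varying measure, contraction.\smallskip

\textbf{MSC 2020:} Primary 42C05, 30E10; Secondary 47B39.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper returns to the ratio asymptotic theorem of L\'opez-Garc\'ia and L\'opez Lagomasino \cite{LL} for Nikishin systems on star-like sets. Nikishin systems go back to \cite{Nik}. On the real line, the strong asymptotics of their multiple orthogonal polynomials was found by Aptekarev \cite{Apt}. Rakhmanov's theorem on ratio asymptotics \cite{Rak1,Rak2} was extended to them by Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR}; see also \cite{LL08}.

On a star with $p+1$ rays, the multiple orthogonal polynomials satisfy a recurrence relation
\begin{equation}\label{rec}
zQ_n(z)=Q_{n+1}(z)+a_nQ_{n-p}(z),\qquad n\geq p.
\end{equation}
The direct problem, in which the hypotheses concern the coefficients $a_n$, is treated in \cite{AKS,DL} and recently in \cite{LVA,CY}. In the inverse problem one starts from the measures. For $p=2$, L\'opez Garc\'ia \cite{Lop} obtained ratio asymptotics with period $6$. The algebraic theory for general $p$ is due to L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LM}. Ratio asymptotics with period $p(p+1)$ was then proved in \cite{LL}, and the limits were expressed through conformal mappings of a Riemann surface in \cite{LL2}.

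The proof in \cite{LL} follows the method of \cite{ALR}. An interlacing theorem shows that the ratios form normal families. Three asymptotic results for varying measures from \cite{BCL} then show, in five separate cases, that every subsequential limit solves a boundary value problem. Finally, a uniqueness lemma from \cite{ALR} identifies the limit.

We replace these steps with one estimate, Proposition~\ref{prop:compare}. It describes the change of an orthonormal polynomial when its varying measure is multiplied by $e^{-f_n}$, with an error $o(1)(1+\|f_n\|)$, and it does \emph{not} require $\|f_n\|$ to be bounded. In a Nikishin system, the functions $f_n$ are built from the very ratios under study. The estimate then reads
\[
\|f_n-Tf_n\|=o(1)(1+\|f_n\|),
\]
where $T$ is a contraction. This gives boundedness and convergence together, and the contraction also settles existence and uniqueness for the boundary value problem. Apart from standard analysis, we quote only the algebraic relations of \cite{LM}, which are also the starting point of \cite{LL}, and four textbook facts about orthogonal polynomials on the unit circle. The interlacing theorem of \cite{LL} is neither used nor reproved.

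Several of the ideas are borrowed. The boundary value problem is that of \cite{LL}, and it is modeled on \cite{Apt,ALR}. Fixed point methods for Nikishin systems originate in \cite{Apt}. Contractions of the type used here serve to define the limit functions in \cite{GL}, for strong asymptotics, and in \cite{LL24}, for relative asymptotics with two measures. Lemmas~\ref{lem:rakh} and \ref{lem:conseq} are known forms of Rakhmanov's theorem for varying measures \cite{CL,BCL}. We include their proofs, which adapt the weak convergence argument of M\'at\'e--Nevai--Totik \cite{MNT}, Rakhmanov \cite{Rak3} and Nevai \cite{Nev}; compare also \cite{Li}. When $f_n$ converges uniformly, Proposition~\ref{prop:compare} is a case of the ratio and relative asymptotics in \cite{BCL}. What appears to be new is the error term for unbounded $f_n$, together with its use to apply the contraction before passing to the limit.

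Section~\ref{sec:pre} contains the definitions and the material taken from \cite{LM}, and Section~\ref{sec:main} the statements. Section~\ref{sec:Z} gives a closed formula for the difference of consecutive degrees. The estimate for a single interval is proved in Section~\ref{sec:vary} and applied in Section~\ref{sec:ratio}.

\section{Preliminaries}\label{sec:pre}

We write $\chi(A)=1$ if the statement $A$ is true and $\chi(A)=0$ otherwise. Given an integer $n\geq 0$, we denote by $\ell\in\{0,\ldots,p\}$ and $r\in\{0,\ldots,p-1\}$ its remainders modulo $p+1$ and modulo $p$, respectively.

\subsection{Nikishin systems on a star}

Fix $p\geq1$ and nondegenerate compact intervals $\Delta_0,\ldots,\Delta_{p-1}$, with $\Delta_k\subset[0,\infty)$ for even $k$ and $\Delta_k\subset(-\infty,0]$ for odd $k$. Consecutive intervals are assumed to be disjoint, and we put $\Delta_{-1}=\emptyset$. Let $\sigma_k$ be a finite positive measure with infinite support on the star $\Gamma_k=\{z: z^{p+1}\in\Delta_k\}$, invariant under the rotation by $2\pi/(p+1)$. Its image under $z\mapsto z^{p+1}$ is a measure $\sigma_k^*$ on $\Delta_k$. The Nikishin system $(s_{0,0},\ldots,s_{0,p-1})$ is defined by
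\[
s_{j,j}=\sigma_j,\qquad ds_{k,j}(z)=\left(\int\frac{ds_{k+1,j}(t)}{z-t}\right)d\sigma_k(z),\quad 0\leq k<j\leq p-1.
\]

\subsection{Multiple orthogonal polynomials and the polynomials $P_{n,k}$}

Let $Q_n$ be the monic polynomial of least degree such that
\[
\int Q_n(z)\,z^i\,ds_{0,j}(z)=0,\qquad 0\leq i\leq\left\lfloor\frac{n-j-1}{p}\right\rfloor,\quad 0\leq j\leq p-1.
\]
The functions of the second kind are
\[
\Psi_{n,0}=Q_n,\qquad \Psi_{n,k}(z)=\int\frac{\Psi_{n,k-1}(t)}{z-t}\,d\sigma_{k-1}(t),\quad 1\leq k\leq p.
\]
For $0\leq k\leq p$, let $Z(n,k)$ be the number of pairs of integers $(j,s)$ with
\begin{equation}\label{defZ}
k\leq j\leq p-1,\qquad \left\lceil\frac{\ell-j}{p+1}\right\rceil\leq s\leq\left\lfloor\frac{n+p\ell-1-j(p+1)}{p(p+1)}\right\rfloor .
\end{equation}
The following algebraic facts are proved in \cite[Section~2 and Proposition~3.1]{LM}; for items 2) and 3), see Propositions 2.19, 2.21 and 2.25 there.

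\begin{proposition}\label{prop:LM}
\begin{itemize}
\item[1)] The polynomial $Q_n$ has degree $n$ and satisfies \eqref{rec} with real $a_n$. There are functions $\psi_{n,k}$, analytic in $\C\setminus\Delta_{k-1}$, such that $z^{k-\ell}\Psi_{n,k}(z)=\psi_{n,k}(z^{p+1})$.
\item[2)] For $0\leq k\leq p-1$, the function $\psi_{n,k}$ has exactly $Z(n,k)$ zeros in $\C\setminus(\Delta_{k-1}\cup\{0\})$, all simple and interior to $\Delta_k$. Let $P_{n,k}$ be the monic polynomial with these zeros, and let $P_{n,-1}=P_{n,p}=1$. Then $P_{n,0}=\psi_{n,0}$.
\item[3)] For $0\leq k\leq p-1$, put
\[
H_{n,k}=\frac{P_{n,k-1}\,\psi_{n,k}}{P_{n,k}},\qquad
d\mu_{n,k}(x)=\frac{x^{\chi(k<\ell)}H_{n,k}(x)\,d\sigma_k^*(x)}{P_{n,k-1}(x)P_{n,k+1}(x)} .
\]
Then $\int x^sP_{n,k}(x)\,d\mu_{n,k}(x)=0$ for $0\leq s<Z(n,k)$. Moreover, $H_{n,0}=1$ and
\begin{equation}\label{Hrep}
H_{n,k}(z)=z^{\chi(\ell<k)}\int\frac{P_{n,k-1}^2(x)}{z-x}\,d\mu_{n,k-1}(x),\qquad k\geq1 .
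\end{equation}
\end{itemize}
\end{proposition}

\subsection{Normalization}

Orthonormal polynomials are always taken with positive leading coefficient. Put $\gamma(n,k)=\chi(\ell\neq k)$.

\begin{lemma}\label{lem:norm}
There are constants $c_{n,k}>0$, with $c_{n,-1}=c_{n,p}=1$, such that for $0\leq k\leq p-1$ the polynomial $q_{n,k}=c_{n,k}P_{n,k}$ is the orthonormal polynomial of degree $Z(n,k)$ of the measure
\begin{equation}\label{defnu}
d\nu_{n,k}(x)=\frac{|x|^{\gamma(n,k)}\,|h_{n,k}(x)|\,d\sigma_k^*(x)}{|q_{n,k-1}(x)\,q_{n,k+1}(x)|},
\end{equation}
where $q_{n,-1}=q_{n,p}=1$ and
\begin{equation}\label{defh}
h_{n,0}=1,\qquad h_{n,k}(z)=\int\frac{q_{n,k-1}^2(x)\,d\nu_{n,k-1}(x)}{z-x},\quad k\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy transform of a probability measure on $\Delta_{k-1}$ is real and has no zeros on $\Delta_k$. Hence \eqref{Hrep} shows, by induction on $k$, that $\mu_{n,k}$ is a nonzero measure of constant sign and that $H_{n,k}$ is a nonzero real multiple of $z^{\chi(\ell<k)}h_{n,k}$. Here, for the moment, $h_{n,0}=1$ and $h_{n,k}$ is the Cauchy transform of the probability measure proportional to $P_{n,k-1}^2\,\mu_{n,k-1}$.

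Since $\chi(k<\ell)+\chi(\ell<k)=\gamma(n,k)$, the measure \eqref{defnu} is proportional to $\mu_{n,k}$ for any choice of the constants. The conditions $\int q_{n,k}^2\,d\nu_{n,k}=1$ prescribe the $p$ numbers $2\log c_{n,k}-\log c_{n,k-1}-\log c_{n,k+1}$. This linear system is nonsingular, and for its solution \eqref{defh} holds.
\end{proof}

\section{Main results}\label{sec:main}

For $0\leq\rho<p(p+1)$ and $0\leq k\leq p-1$, let $\ell$ and $r$ be the remainders of $\rho$, and define
\begin{equation}\label{defd}
d_k=\chi(k\leq r)-\chi(k\leq\ell<p),\qquad \delta_k=\chi(\rho\equiv k)-\chi(\rho\equiv k-1),
\end{equation}
the congruences being modulo $p+1$. Both numbers lie in $\{-1,0,1\}$. We look for functions $F_k=F_k^{(\rho)}$, $0\leq k\leq p-1$, with the following properties, where $F_{-1}=F_p=1$:
\begin{itemize}
\item[i)] $F_k$ and $1/F_k$ are holomorphic in $\C\setminus\Delta_k$.
\item[ii)] $F_k(z)=c_k^{(\rho)}z^{d_k}(1+O(1/z))$ as $z\to\infty$, for some $c_k^{(\rho)}>0$.
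\item[iii)] $\displaystyle\lim_{z\to x,\ z\notin\Delta_k}|z|^{\delta_k}|F_k(z)|^2=|F_{k-1}(x)F_{k+1}(x)|$ for every $x\in\Delta_k$.
\end{itemize}
If $\ell<p$, then $\delta_k=1$ for $k=\ell$, $\delta_k=-1$ for $k=\ell+1$, and $\delta_k=0$ otherwise. If $\ell=p$, then $\delta_0=-1$ and the remaining $\delta_k$ vanish. Thus iii) comprises both systems of boundary value equations in \cite[Section~6.4]{LL}, and the next statement contains \cite[Theorem~3.2]{LL}. All limits are uniform on compact subsets of the regions shown.

\begin{theorem}\label{main}
Suppose that each $\sigma_k^*$ has positive Radon--Nikodym derivative with respect to Lebesgue measure a.e.\ on $\Delta_k$. For each $0\leq\rho<p(p+1)$, exactly one collection $(F_k^{(\rho)})_{k=0}^{p-1}$ satisfies {\rm i)--iii)}. With $\wt F_k^{(\rho)}=F_k^{(\rho)}/c_k^{(\rho)}$, we have for $0\leq k\leq p-1$
\begin{align}
\lim_{\lambda\to\infty}\frac{P_{\lambda p(p+1)+\rho+1,k}(z)}{P_{\lambda p(p+1)+\rho,k}(z)}&=\wt F_k^{(\rho)}(z), && z\in\C\setminus\Delta_k,\label{lim1}\\
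\lim_{n\to\infty}\frac{P_{n+p(p+1),k}(z)}{P_{n,k}(z)}&=\prod_{\rho=0}^{p(p+1)-1}\wt F_k^{(\rho)}(z), && z\in\C\setminus\Delta_k.\label{lim2}
\end{align}
\end{theorem}

The consequences for $Q_n$ and $a_n$, which form \cite[Corollary~3.3]{LL}, follow at once.

\begin{corollary}\label{cor}
Under the same hypothesis, let $n=\lambda p(p+1)+\rho$ with $\rho$ fixed and $\lambda\to\infty$. Then
\[
\frac{Q_{n+1}(z)}{Q_n(z)}\longrightarrow
\begin{cases}
z\,\wt F_0^{(\rho)}(z^{p+1}),\quad z\in\C\setminus\Gamma_0, & \text{if }\ell<p,\\[0.3em]
z^{-p}\,\wt F_0^{(\rho)}(z^{p+1}),\quad z\in\C\setminus(\Gamma_0\cup\{0\}), & \text{if }\ell=p,
\end{cases}
\]
and $a_n\to a^{(\rho)}$, where $a^{(\rho)}$ is determined by
\begin{equation}\label{laurent}
\wt F_0^{(\rho)}(z)=z^{\chi(\ell=p)}\left(1-a^{(\rho)}z^{-1}+O(z^{-2})\right),\qquad z\to\infty .
\end{equation}
\end{corollary}

\section{Analysis of $Z(n+1,k)-Z(n,k)$}\label{sec:Z}

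\begin{lemma}\label{lem:Z}
We have $Z(n,k)=\frac{(p-k)n}{p(p+1)}+O(1)$ for $0\leq k\leq p$. If $n\equiv\rho \pmod{p(p+1)}$ and $0\leq k\leq p-1$, then
\[
Z(n+1,k)-Z(n,k)=d_k,\qquad \gamma(n+1,k)-\gamma(n,k)=\delta_k .
\]
\end{lemma}

\begin{proof}
The formula for $\delta_k$ is immediate. Put $t=\lfloor n/(p+1)\rfloor+\ell$. Then $n+p\ell=t(p+1)$, so $t\equiv r\pmod p$. The bounds for $s$ in \eqref{defZ} equal $\chi(j<\ell)$ and $\lceil(t-j)/p\rceil-1$, and $\lceil(t-j)/p\rceil\geq\chi(j<\ell)$ because $t\geq\ell$. Therefore
\[
Z(n,k)=A(t)-\max(\ell-k,0),\qquad A(t):=\sum_{j=k}^{p-1}\left\lceil\frac{t-j}{p}\right\rceil,
\]
which gives the first assertion. Next, $A(t+1)-A(t)=\chi(k\leq r)$, and $A$ grows by $p-k$ when its argument grows by $p$. As $n$ increases by one, $(t,\ell)$ becomes $(t+1,\ell+1)$ if $\ell<p$, and $(t+1-p,0)$ if $\ell=p$. The corresponding increments of $Z(n,k)$ are $\chi(k\leq r)-\chi(k\leq\ell)$ and $\chi(k\leq r)$.
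\end{proof}

\section{Orthogonal polynomials with respect to varying measures}\label{sec:vary}

In this section $\Delta=[c-R,c+R]$, $R>0$, is a single interval, contained in $[0,\infty)$ or in $(-\infty,0]$. We write $\|\cdot\|$ for the supremum norm of a function and for the total variation of a measure.

\subsection{Passage to the unit circle}

The function $J(\zeta)=c+\frac R2(\zeta+\zeta^{-1})$ maps the unit disk $\D$ conformally onto $\Cb\setminus\Delta$, and the unit circle $\T$ onto $\Delta$. We write $z=J(\zeta)$ for $\zeta\in\D$ and $x=J(\zeta)$ for $\zeta\in\T$. Through $J$, we identify functions and measures on $\Delta$ with functions and measures on $\T$ that are invariant under conjugation. Normalized arc length $m$ then corresponds to the arcsine distribution. We denote by $\nu'$ the derivative of a measure $\nu$ with respect to $m$. It is positive a.e.\ if and only if the derivative with respect to Lebesgue measure on $\Delta$ is.

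Let $G(z)=-\log|\zeta|$, and let $\Dir f(z)$ be the Poisson integral at $\zeta$ of $f\in L^1(m)$. For a real $y$ outside the interior of $\Delta$, write $y=J(\beta)$ with $\beta\in[-1,1]$. Then
\begin{equation}\label{factor}
|J(\zeta)-y|=\frac{R}{2|\beta|}\,\frac{|\zeta-\beta|\,|1-\beta\zeta|}{|\zeta|},\qquad\text{so that}\quad |x-y|=\frac{R}{2|\beta|}\,|1-\beta\zeta|^2\ \text{ on }\T .
\end{equation}
Taking $y=0$, we see that $\log|x|\in L^2(m)$, and that the function $L:=\Dir(\log|x|)=\log\big(\frac{R}{2|\beta|}|1-\beta\zeta|^2\big)$ satisfies
\begin{equation}\label{Lbdry}
\log|z|-L(z)=\log\left|\frac{\zeta-\beta}{\zeta(1-\beta\zeta)}\right|\longrightarrow0\qquad\text{as } z\to\Delta .
\end{equation}
This includes the case $0\in\Delta$, where $\beta=\pm1$.

Let $\nu$ be a finite positive measure on $\Delta$ with infinite support. Let $\varphi_N$ be its orthonormal polynomials on $\T$, which have real coefficients, and put $\varphi_N^*(\zeta)=\zeta^N\varphi_N(1/\zeta)$ and $b_N=\varphi_N/\varphi_N^*$. We use four classical facts; see \cite[Sections 1.5, 1.7 and 13.1]{Sim} and \cite[Chapter~XI]{Sze}.
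\begin{itemize}
\item[(C1)] $\varphi_N^*$ has no zeros in $\overline\D$. Thus $b_N$ is analytic in $\overline\D$, with $|b_N|=1$ on $\T$.
\item[(C2)] $\int\zeta^j\,d\nu=\int\zeta^j|\varphi_N|^{-2}\,dm$ for $|j|\leq N$.
\item[(C3)] $\sqrt{1-\alpha_N^2}\,\varphi_{N+1}=\zeta\varphi_N-\alpha_N\varphi_N^*$, where $\alpha_N=\int\zeta\varphi_N\overline{\varphi_N^*}\,d\nu\in(-1,1)$.
\item[(C4)] The orthonormal polynomial of degree $M\geq1$ of $\nu$ on $\Delta$ is given by
\[
q(J(\zeta))=\frac{\zeta^{-M}\varphi_{2M}^*(\zeta)\,(1+b_{2M}(\zeta))}{\sqrt{2(1+b_{2M}(0))}} .
\]
\end{itemize}

\subsection{Rakhmanov's theorem for varying measures}

\begin{definition}
A sequence $(\nu_n,M_n)$ of measures on $\Delta$ and integers $M_n\to\infty$ is \emph{admissible} if $d\nu_n=g_n\,d\mu/|W_n|$, where:
\begin{itemize}
\item $\mu$ is a fixed finite positive measure on $\Delta$ with $\mu'>0$ a.e.;
\item $g_n>0$, and the functions $\log g_n$ are uniformly bounded and equicontinuous on $\Delta$;
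\item $W_n$ is a polynomial with zeros in a fixed compact subset of $\mathbb{R}\setminus\Delta$, and $\deg W_n\leq2M_n+O(1)$.
\end{itemize}
\end{definition}

For such a sequence, $q_n$ denotes the orthonormal polynomial of degree $M_n$ of $\nu_n$ on $\Delta$. The symbols $\varphi_N$, $b_N$, $\alpha_N$ refer to $\nu_n$, with the index $n$ suppressed.

\begin{lemma}\label{lem:rakh}
Let $(\nu_n,M_n)$ be admissible, and let $N=2M_n+j$ with $j\in\mathbb{Z}$ fixed. Then
\[
\big\|\,|\varphi_N|^2\nu_n-m\,\big\|\to0\qquad\text{and}\qquad |\varphi_N|^2\nu_n'\to1\ \text{ in }L^1(m).
\]
\end{lemma}

\begin{proof}
After moving a bounded number of factors of $W_n$ into $g_n$, we have $\deg W_n\leq N$. Multiplying $\nu_n$ by a constant does not change $|\varphi_N|^2\nu_n$. By \eqref{factor}, we may therefore assume that on $\T$
\[
|W_n|=|w|^2,\qquad w(\zeta)=\prod_{i=1}^N(1-\beta_i\zeta),
\]
where the $\beta_i$ are real, possibly zero, and $|\beta_i|\leq\beta_*<1$ with $\beta_*$ independent of $n$. By the Arzel\`a--Ascoli theorem, it suffices to treat subsequences along which $g_n$ converges uniformly. Absorbing the limit into $\mu$, we assume that $g_n\to1$.

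\emph{Step 1: the functions $y_n=|w/\varphi_N|^2$ satisfy $y_nm\to\mu$ weakly.} Let
\[
\eta_n=y_nm-g_n\mu=|w|^2\big(|\varphi_N|^{-2}m-\nu_n\big).
\]
By (C2), $\int(S/w)\,d\eta_n=0$ for every polynomial $S$ of degree at most $N$. The choice $S=w$ shows that $\|\eta_n\|\leq2\int g_n\,d\mu$, which is bounded.

Let $B(\zeta)=\prod_{i=1}^N(\zeta-\beta_i)/(1-\beta_i\zeta)$ and $s\in(\beta_*,1)$. Since $B(s)B(1/s)=1$, the function $(1-B(s)B(\zeta))/(1-s\zeta)$ has the form $S/w$. Hence
\[
\left|\int\frac{d\eta_n(\zeta)}{1-s\zeta}\right|=\left|B(s)\int\frac{B(\zeta)\,d\eta_n(\zeta)}{1-s\zeta}\right|\leq\left(\frac{s+\beta_*}{1+s\beta_*}\right)^{N}\frac{\|\eta_n\|}{1-s}\longrightarrow0 .
\]
By the identity theorem in the variable $s$, every weak limit point of $(\eta_n)$ annihilates $1,\zeta,\zeta^2,\ldots$. Being a real measure, it is zero.

\emph{Step 2.} Put $v_n=|\varphi_N|^2\nu_n'=g_n\mu'/y_n$, and let $\xi\geq0$ be continuous on $\T$. By the inequality between the arithmetic and geometric means,
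\[
4(\xi g_n\mu')^{1/4}\leq\sqrt{v_n}+\sqrt{v_n}+\xi y_n+1 .
\]
Integrating and using Step 1, we obtain
\begin{equation}\label{amgm}
2\liminf_{n\to\infty}\int\sqrt{v_n}\,dm\geq4\int(\xi\mu')^{1/4}\,dm-\int\xi\,d\mu-1 .
\end{equation}
The right-hand side is continuous in $\xi$ for the norm of $L^1(\mu)$, because H\"older's inequality gives
\[
\int\big|(\xi_1\mu')^{1/4}-(\xi_2\mu')^{1/4}\big|\,dm\leq\Big(\int|\xi_1-\xi_2|\,d\mu\Big)^{1/4}.
\]
So \eqref{amgm} holds for every nonnegative $\xi\in L^1(\mu)$. Choose a Borel set of full $m$-measure on which $0<\mu'<\infty$ and which carries no singular mass of $\mu$. Take $\xi=1/\mu'$ on this set and $\xi=0$ elsewhere. The right-hand side of \eqref{amgm} becomes $2$. Since $\int v_n\,dm\leq1$, it follows that
\[
\int(\sqrt{v_n}-1)^2\,dm\leq2-2\int\sqrt{v_n}\,dm\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, $v_n\to1$ in $L^1(m)$. The singular part of the probability measure $|\varphi_N|^2\nu_n$ has mass $1-\int v_n\,dm$, which tends to zero.
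\end{proof}

\begin{lemma}\label{lem:conseq}
With the hypotheses and notation of Lemma~\ref{lem:rakh}, the following hold:
\begin{itemize}
\item[1)] $\varphi_{N+1}^*/\varphi_N^*\to1$ uniformly on $\overline\D$.
\item[2)] $\sqrt2\,\zeta^{M_n}q_n(z)/\varphi_N^*(\zeta)\to1$ uniformly on compact subsets of $\D$.
\item[3)] $q_n^2\,\nu_n\to m$ weakly.
\end{itemize}
\end{lemma}

\begin{proof}
On $\T$ we have $\varphi_N\overline{\varphi_N^*}=b_N|\varphi_N|^2$, and $\int\zeta b_N\,dm=0$ by (C1). Thus
\[
|\alpha_N|=\left|\int\zeta b_N\,\big(|\varphi_N|^2d\nu_n-dm\big)\right|\leq\big\|\,|\varphi_N|^2\nu_n-m\,\big\|\longrightarrow0 .
\]
The recurrence (C3) and its reversed form give
\[
\frac{\varphi_{N+1}^*}{\varphi_N^*}=\frac{1-\alpha_N\zeta b_N}{\sqrt{1-\alpha_N^2}},\qquad b_{N+1}=\frac{\zeta b_N-\alpha_N}{1-\alpha_N\zeta b_N}=\zeta b_N+o(1),
\]
uniformly on $\overline\D$. This proves 1). As $j$ is arbitrary, the function $b:=b_{2M_n}$ satisfies $|b(\zeta)|\leq|\zeta|^i+o(1)$ for every fixed $i$. So $b\to0$ uniformly on compact subsets of $\D$, and 2) follows from (C4) and 1).

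On $\T$, (C4) gives $q_n^2=|\varphi_{2M_n}|^2(1+\operatorname{Re}b)/(1+b(0))$. By Lemma~\ref{lem:rakh}, the measure $q_n^2\nu_n-(1+\operatorname{Re}b)\,m$ tends to zero in total variation. Since $|b|=1$ and each Fourier coefficient of $b$ tends to zero, 3) follows.
\end{proof}

\subsection{Comparison of two admissible sequences}

In the next result no bound on $\|f_n\|$ is assumed.

\begin{proposition}\label{prop:compare}
Let $(\nu_n,M_n)$ and $(\wt\nu_n,M_n+d)$ be admissible, where $d\in\mathbb{Z}$ is fixed, and let $q_n$ and $\wt q_n$ be the corresponding orthonormal polynomials. Suppose that
\begin{equation}\label{relation}
|x|^{\gamma}\,d\wt\nu_n=|x|^{\wt\gamma}\,e^{-f_n}\,d\nu_n,
\end{equation}
where $\gamma,\wt\gamma\in\{0,1\}$ are fixed and the functions $f_n$ are real and continuous on $\Delta$. Then, uniformly on compact subsets of $\Cb\setminus\Delta$,
\[
\log\left|\frac{\wt q_n}{q_n}\right|-d\,G=\frac12\,\Dir f_n-\frac{\wt\gamma-\gamma}{2}\,L+o(1)(1+\|f_n\|).
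\]
\end{proposition}

\begin{proof}
Let $N=2M_n$, and let $\wt\varphi_N$ correspond to $\wt\nu_n$. Define on $\T$
\[
X_n=2\log|\wt\varphi_N/\varphi_N|+(\wt\gamma-\gamma)\log|x|-f_n .
\]
By \eqref{relation}, $X_n=\log(|\wt\varphi_N|^2\wt\nu_n')-\log(|\varphi_N|^2\nu_n')$ a.e. Hence $X_n\to0$ in measure, by Lemma~\ref{lem:rakh}.

Next we bound $X_n$ in $L^2(m)$. Put $Y_n=e^{-\|f_n\|}|x|^{\wt\gamma}|\wt\varphi_N/\varphi_N|^2$. Since $x$ has constant sign on $\Delta$, the function $|x|^{\wt\gamma}|\wt\varphi_N|^2$ is a trigonometric polynomial of degree at most $N+1$. By 1) of Lemma~\ref{lem:conseq}, $|\varphi_{N+1}|^2\leq2|\varphi_N|^2$ on $\T$ for large $n$. Applying (C2) with index $N+1$, and then \eqref{relation}, we get
\[
\int Y_n\,dm\leq2e^{-\|f_n\|}\int|x|^{\wt\gamma}|\wt\varphi_N|^2\,d\nu_n\leq2\int|x|^{\gamma}|\wt\varphi_N|^2\,d\wt\nu_n\leq2\max_{x\in\Delta}|x|^{\gamma}.
\]
Since $\log y\leq2\sqrt y$ for $y>0$,
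\[
X_n=\log Y_n+\|f_n\|-f_n-\gamma\log|x|\leq2\sqrt{Y_n}+2\|f_n\|+\big|\log|x|\big| .
\]
So the positive part of $X_n$ has norm $O(1+\|f_n\|)$ in $L^2(m)$. Interchanging the two sequences, with $N$ unchanged, replaces $f_n$ by $-f_n$ and $X_n$ by $-X_n$. The same bound therefore holds for the negative part.

For each $\varepsilon>0$, the Cauchy--Schwarz inequality now gives
\[
\int|X_n|\,dm\leq\varepsilon+O(1+\|f_n\|)\,m\{|X_n|>\varepsilon\}^{1/2}.
\]
Consequently, $\int|X_n|\,dm=o(1)(1+\|f_n\|)$, and the same is true of $\Dir X_n$ on compact sets. By (C1), $\log|\wt\varphi_N^*/\varphi_N^*|$ is harmonic on $\overline\D$, so
\[
2\log|\wt\varphi_N^*/\varphi_N^*|=\Dir f_n-(\wt\gamma-\gamma)L+\Dir X_n .
\]
It remains to note that $\zeta^{d}\,\wt q_n/q_n=(1+o(1))\,\wt\varphi_N^*/\varphi_N^*$, by 2) of Lemma~\ref{lem:conseq}.
\end{proof}

\section{Ratio asymptotics}\label{sec:ratio}

From now on the hypothesis of Theorem~\ref{main} is in force, $\rho$ is fixed, and $n=\lambda p(p+1)+\rho$ with $\lambda\to\infty$. We write $G_k$, $L_k$, $\Dir_k$ for the objects of Section~\ref{sec:vary} associated with $\Delta_k$.

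\subsection{Asymptotics of the functions $h_{n,k}$}

\begin{lemma}\label{lem:h}
For $0\leq k\leq p-1$, the sequences $(\nu_{n,k},Z(n,k))$ and $(\nu_{n+1,k},Z(n+1,k))$ are admissible on $\Delta_k$, and $\log|h_{n,k}/h_{n+1,k}|\to0$ uniformly on $\Delta_k$.
\end{lemma}

\begin{proof}
In \eqref{defnu} take $\mu=|x|^{\gamma(n,k)}\sigma_k^*$, which does not depend on $\lambda$, together with $g_n=|h_{n,k}|$ and $W_n=q_{n,k-1}q_{n,k+1}$. The zeros of $W_n$ lie in the neighboring intervals. By Lemma~\ref{lem:Z}, $Z(n,k)\to\infty$ and $\deg W_n\leq2Z(n,k)+O(1)$. For $k\geq1$, $h_{n,k}$ is the Cauchy transform of a probability measure on $\Delta_{k-1}$. Hence $|h_{n,k}|$, $1/|h_{n,k}|$ and $|h_{n,k}'|$ are bounded on $\Delta_k$, uniformly in $n$. This proves admissibility, and the same argument applies to $n+1$.

The last assertion is trivial for $k=0$. For $k\geq1$, apply 3) of Lemma~\ref{lem:conseq} on $\Delta_{k-1}$ to \eqref{defh}. Both $h_{n,k}$ and $h_{n+1,k}$ converge to the Cauchy transform of the arcsine distribution of $\Delta_{k-1}$. The convergence is uniform on $\Delta_k$ by equicontinuity.
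\end{proof}

\subsection{The boundary value problem as a fixed point equation}

Let $\mathcal{B}$ be the Banach space of vectors $f=(f_0,\ldots,f_{p-1})$, with $f_k$ real and continuous on $\Delta_k$, under the norm
\[
\|f\|_*=\max_{k}\frac{\|f_k\|}{\omega_k},\qquad\omega_k=\sin\frac{(k+1)\pi}{p+1}.
\]
For $f\in\mathcal{B}$ and $0\leq k\leq p-1$, define a harmonic function in $\C\setminus\Delta_k$ by
\[
U_kf=d_kG_k-\frac{\delta_k}{2}L_k+\frac12\,\Dir_kf_k,
\]
and set $U_{-1}f=U_pf=0$. Since consecutive intervals are disjoint, we can define $T:\mathcal{B}\to\mathcal{B}$ by
\[
(Tf)_k=(U_{k-1}f+U_{k+1}f)\big|_{\Delta_k}.
\]

\begin{lemma}\label{lem:fixed}
The map $T$ is a contraction with constant $\theta=\cos\frac{\pi}{p+1}<1$. Conditions {\rm i)--iii)} have exactly one solution, and it satisfies $\log|F_k|=U_kf$, where $f$ is the fixed point of $T$.
\end{lemma}

\begin{proof}
We have $\omega_{-1}=\omega_p=0$ and $\frac12(\omega_{k-1}+\omega_{k+1})=\theta\omega_k$. By the maximum principle,
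\[
\|(Tf-Tg)_k\|\leq\tfrac12(\omega_{k-1}+\omega_{k+1})\|f-g\|_*=\theta\omega_k\|f-g\|_*,
\]
which is the first assertion.

For any $f\in\mathcal{B}$, the function $U_kf-d_kG_k$ is harmonic in the simply connected domain $\Cb\setminus\Delta_k$. So exactly one function $F_k$ satisfies i), ii) and $\log|F_k|=U_kf$. By \eqref{Lbdry},
\begin{equation}\label{Ubdry}
2U_kf(z)+\delta_k\log|z|\longrightarrow f_k(x)\qquad\text{as } z\to x\in\Delta_k .
\end{equation}
For these functions $F_k$, condition iii) therefore says that $f=Tf$.

Conversely, let $(F_k)$ satisfy i)--iii), and put $f_k=\log|F_{k-1}F_{k+1}|$ on $\Delta_k$. Then $\log|F_k|-U_kf$ is harmonic in $\Cb\setminus\Delta_k$, and it tends to zero at $\Delta_k$ by iii) and \eqref{Ubdry}. Hence it vanishes. Thus every solution has the form just considered, and the Banach fixed point theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

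Let $f$ and $(F_k)$ be as in Lemma~\ref{lem:fixed}. Put $u_{n,k}=\log|q_{n+1,k}/q_{n,k}|$, and define $f_n\in\mathcal{B}$ by
\[
f_{n,k}=(u_{n,k-1}+u_{n,k+1})\big|_{\Delta_k}.
\]
By \eqref{defnu},
\[
|x|^{\gamma(n,k)}\,d\nu_{n+1,k}=|x|^{\gamma(n+1,k)}\exp\Big(-f_{n,k}-\log\Big|\frac{h_{n,k}}{h_{n+1,k}}\Big|\Big)\,d\nu_{n,k}.
\]
In view of Lemmas~\ref{lem:Z} and \ref{lem:h}, Proposition~\ref{prop:compare} applies with $d=d_k$ and $\wt\gamma-\gamma=\delta_k$. It gives
\begin{equation}\label{key}
u_{n,k}-U_kf_n=o(1)(1+\|f_n\|_*),
\end{equation}
uniformly on compact subsets of $\Cb\setminus\Delta_k$. Adding the estimates \eqref{key} with indices $k-1$ and $k+1$ on $\Delta_k$, we find that $\|f_n-Tf_n\|_*=o(1)(1+\|f_n\|_*)$. Since $f=Tf$,
\[
\|f_n-f\|_*\leq\theta\,\|f_n-f\|_*+o(1)\big(1+\|f\|_*+\|f_n-f\|_*\big).
\]
As $\theta<1$, this forces $f_n\to f$.

Returning to \eqref{key}, we see that $u_{n,k}-\log|F_k|\to0$ uniformly on compact subsets of $\Cb\setminus\Delta_k$. The function $q_{n+1,k}/(q_{n,k}F_k)$ is holomorphic and free of zeros in this simply connected domain, and it is positive at infinity. Its logarithm is thus real at infinity and has real part tending to zero, so the logarithm itself tends to zero. Hence
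\[
\frac{q_{n+1,k}}{q_{n,k}F_k}\longrightarrow1\quad\text{in }\Cb\setminus\Delta_k,\qquad\text{and, at infinity,}\qquad\frac{c_{n+1,k}}{c_{n,k}}\longrightarrow c_k^{(\rho)} .
\]
Dividing out the leading coefficients gives \eqref{lim1}. The quotient in \eqref{lim2} is a product of $p(p+1)$ consecutive ratios, one from each residue class modulo $p(p+1)$, so \eqref{lim2} follows. \qed

\subsection{Proof of Corollary~\ref{cor}}

Since $Q_n(z)=z^{\ell}P_{n,0}(z^{p+1})$, the limit of $Q_{n+1}/Q_n$ is given by \eqref{lim1} with $k=0$. Dividing \eqref{rec} by $zQ_n(z)$, we get
\[
\frac{Q_{n+1}(z)}{zQ_n(z)}=1-a_nz^{-p-1}+O(z^{-2p-2}),\qquad z\to\infty .
\]
So $P_{n+1,0}/P_{n,0}$ has the expansion \eqref{laurent} with $a_n$ in place of $a^{(\rho)}$. The convergence in \eqref{lim1} is uniform on a large circle, and therefore the Laurent coefficients converge. \qed

\end{document}
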